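\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.6cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{\hat\varepsilon}
\newcommand{\hmu}{\hat\mu}
\newcommand{\hlam}{\hat\lambda}
\newcommand{\hE}{\hat E}
\newcommand{\hH}{\hat H}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\bX}{\mathbf X}
\newcommand{\bN}{\mathbf N}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}

\title[Discreteness of Transmission Eigenvalues]{A Short Proof of the Discreteness of Transmission Eigenvalues for the Maxwell Equations}
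\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cakoni and Nguyen proved that the transmission eigenvalues for Maxwell's equations form a discrete set when the parameters $\eps,\mu$ and $\heps,\hmu$ of the two media are $C^1$ near the boundary and have isotropic boundary values with $\eps\neq\heps$, $\mu\neq\hmu$, and $\eps/\mu\neq\heps/\hmu$. We give a short proof of this theorem. It rests on one a priori estimate in $L^2$, which comes from a scalar first order differential equation and the energy identity. Neither the solvability of the transmission problem nor the regularity of its solutions is needed. As a result, the boundary only has to be of class $C^1$, and the parameters only have to be continuous at boundary points.
\end{abstract}

\maketitle

\section{Introduction}

Transmission eigenvalues entered inverse scattering theory through the works of Kirsch \cite{Kirsch86} and of Colton and Monk \cite{CM88}. If some incident wave passes through an inhomogeneous medium without being scattered, its frequency is a transmission eigenvalue. The usual justification of sampling methods, which recover the support of the medium from measurements, excludes these frequencies, so one wants to know that they are isolated. This is not automatic: the eigenvalue problem is not self-adjoint, and its spectrum can be the whole plane. Accounts of the subject can be found in \cite{CCH16,CV26}.

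We consider electromagnetic waves. Let $\Omega\subset\mR^3$ be a bounded open set of class $C^1$, with outward unit normal $\nu$. The medium and the background are described by real symmetric, uniformly elliptic matrices $\eps,\mu,\heps,\hmu\in[L^\infty(\Omega)]^{3\times3}$. The \emph{transmission eigenvalues} are the numbers $\omega\in\mC$ for which the problem
\begin{equation}\label{sys-ITE}
\left\{\begin{array}{l}
\nabla\times E=i\omega\mu H\\[4pt]
\nabla\times H=-i\omega\eps E
\end{array}\right.\mbox{ in }\Omega,\qquad
\left\{\begin{array}{l}
\nabla\times\hE=i\omega\hmu\hH\\[4pt]
\nabla\times\hH=-i\omega\heps\hE
\end{array}\right.\mbox{ in }\Omega,
\end{equation}
\begin{equation}\label{bdry-ITE}
(\hE-E)\times\nu=(\hH-H)\times\nu=0\quad\mbox{on }\partial\Omega
\end{equation}
has a solution $(E,H,\hE,\hH)\neq0$ in $[L^2(\Omega)]^{12}$.

We say that a coefficient $a$ is \emph{continuous at} $x\in\partial\Omega$ if there is a matrix $a(x)$ such that $\|a-a(x)\|_{L^\infty(\Omega\cap B_r(x))}\to0$ as $r\to0$. It is \emph{isotropic at} $x$ if $a(x)$ is a scalar multiple of the identity, and we then write $a(x)$ for that scalar as well.

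\begin{theorem}\label{thm-main}
Suppose that, at every point of $\partial\Omega$,
\begin{enumerate}
\item[i)] $\eps,\mu,\heps,\hmu$ are continuous,
\item[ii)] $\eps,\mu,\heps,\hmu$ are isotropic,
\item[iii)] their values satisfy
\begin{equation}\label{cond}
\eps\neq\heps,\qquad\mu\neq\hmu,\qquad\eps/\mu\neq\heps/\hmu.
\end{equation}
\end{enumerate}
Then every bounded subset of $\mC$ contains only finitely many transmission eigenvalues. Moreover, for $\omega\neq0$ the solutions of \eqref{sys-ITE}--\eqref{bdry-ITE} form a finite dimensional space.
\end{theorem}

The proof also locates the large eigenvalues.

\begin{proposition}\label{pro}
Under the assumptions of Theorem \ref{thm-main}, for each $\gamma>0$ there is $\omega_0>0$ such that no transmission eigenvalue satisfies both $|\Im(\omega^2)|\ge\gamma|\omega|^2$ and $|\omega|\ge\omega_0$.
\end{proposition}

\begin{remark}
When $\Omega$ is of class $C^2$ and the coefficients are of class $C^1$ near $\partial\Omega$, these results are due to Cakoni and Nguyen \cite[Theorem 1.1 and Proposition 1.1]{CN21}. Our purpose is to simplify their proof. The weaker smoothness assumptions are a by-product.
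\end{remark}

For the Helmholtz equation, discreteness under assumptions made only near the boundary was obtained by Bonnet-Ben Dhia, Chesnel, and Haddar \cite{BCH11} and by Sylvester \cite{Sylvester12}, among others. H.-M.~Nguyen and Q.-H.~Nguyen \cite{NN17} proved it under complementing conditions in the sense of Agmon, Douglis, and Nirenberg \cite{ADN}. In \cite{NN21} they established the Weyl law and the completeness of the generalized eigenfunctions for continuous coefficients.

For Maxwell's equations, media without magnetic contrast were studied by Haddar \cite{Haddar04}, by Cakoni, Haddar, and Meng \cite{CHM15}, and by Haddar and Meng \cite{HM18}. Chesnel \cite{Chesnel12} treated contrasts in both parameters by $T$-coercivity, under a restriction on their signs. Condition \eqref{cond}, which allows every combination of signs, was found in \cite{CN21}, following related work of Nguyen and Sil \cite{NS20} on sign-changing coefficients. Under this condition and with more smoothness, Fornerod and Nguyen \cite{FN22} proved completeness and bounded the counting function, starting from the estimates of \cite{CN21}. Vodev \cite{Vodev21} obtained a parabolic eigenvalue-free region for a class of smooth isotropic media by constructing a semiclassical parametrix.

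The proof in \cite{CN21} constructs a compact solution operator on a space of divergence free fields. In the arXiv version, to which our comparison refers, this takes three stages. First, an $H^1$ estimate with a large parameter is proved near the boundary; it involves the divergences and the normal traces of the sources. Next, an exponential decay estimate controls the interior. Finally, solutions are produced by limiting absorption and the Fredholm alternative.

Here we write the problem as $Lu=kMu$, where $k=i\omega$, $L$ collects the curls, and $M$ collects the coefficients. The only estimate we prove is
\begin{equation}\label{est}
|k|\,\|u\|_{L^2}\le C\,\|Lu-kMu\|_{L^2},
\end{equation}
for fields $u$ satisfying \eqref{bdry-ITE} and for large $k$ away from the axes. Three observations keep the argument short.
\begin{enumerate}
\item[a)] In a half space there is no need to solve the system. By the energy identity it is enough to bound the Poynting flux through the boundary, and one scalar differential equation does this.
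\item[b)] Since \eqref{est} contains only $L^2$ norms, the errors caused by cut-off functions and by freezing the coefficients are absorbed at once. In the interior the flux vanishes, so no decay estimate is required.
\item[c)] The estimate at a single $k$ implies discreteness. To see this we work modulo curl free fields, where the required compactness has nothing to do with the coefficients, and we invert the operator only on sums of eigenfunctions, where the inverse is explicit.
\end{enumerate}

Several ingredients are borrowed. The use of the tangential Fourier transform for this problem and the algebra of Lemma \ref{lem-HS} come from \cite{CN21}. The journal version of that paper also contains, next to the $H^1$ estimate, a local form of \eqref{est} for $C^1$ coefficients; see its restatement in \cite[Lemma 2.1 i)]{FN22}. Our contribution is thus the direct proof of this inequality and the observation that it suffices. Localization with a large parameter is classical \cite{AV64}. So is the practice, in the theory of hyperbolic boundary problems, of estimating boundary values mode by mode and inserting them in an energy identity \cite{GKO95}. The argument in c) adapts F.~Riesz's proof that the eigenvalues of a compact operator can accumulate only at zero \cite[Section 6.3]{Brezis}. Apart from basic facts on Sobolev spaces, the only result we quote is the standard compact embedding stated as Theorem \ref{thm-compact}.

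Section \ref{sect-notation} fixes the notation, Section \ref{sect-HS} proves \eqref{est} in a half space, and Section \ref{sect-proof} contains the proofs of Theorem \ref{thm-main} and Proposition \ref{pro}.

\section{Notations}\label{sect-notation}

Let $D$ be either $\Omega$ or $\mR^3_+=\{x\in\mR^3;\ x_3>0\}$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and scalar product, the latter being linear in its first argument. As usual,
\[
H(\curl,D)=\big\{v\in[L^2(D)]^3;\ \nabla\times v\in[L^2(D)]^3\big\},
\]
and $H_0(\curl,D)$ is the subspace defined by $v\times\nu=0$ on $\partial D$. By Green's formula, $v\in H_0(\curl,D)$ if and only if the extension of $v$ by zero belongs to $H(\curl,\mR^3)$. Set
\[
\bX(D)=\big\{u=(E,H,\hE,\hH)\in[H(\curl,D)]^4;\ \hE-E,\ \hH-H\in H_0(\curl,D)\big\},
\]
and, for $u\in\bX(D)$,
\[
Lu=(-\nabla\times H,\ \nabla\times E,\ -\nabla\times\hH,\ \nabla\times\hE),\qquad
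Mu=(\eps E,\ \mu H,\ \heps\hE,\ \hmu\hH).
\]
With $k=i\omega$, the solutions of \eqref{sys-ITE}--\eqref{bdry-ITE} are exactly the $u\in\bX(\Omega)$ such that $Lu=kMu$.

For $0<\gamma\le1$, let
\[
S_\gamma=\big\{k\in\mC\setminus\{0\};\ |\Im(k^2)|\ge\gamma|k|^2\big\}.
\]
The positive constants $c$ and $C$ may depend on $\gamma$, the domain, and the coefficients. They never depend on $k$, on the fields, or on the Fourier variable.

If $k\in S_\gamma$, then $|\Re k|\ge\gamma|k|/2$. For $f=Lu-kMu$ we have $(\Re k)\langle Mu,u\rangle=\Re\langle Lu,u\rangle-\Re\langle f,u\rangle$. The ellipticity of $M$ therefore gives the energy inequality
\begin{equation}\label{energy}
|k|\,\|u\|^2\le C\big(|\Re\langle Lu,u\rangle|+\|f\|\,\|u\|\big)\qquad\mbox{for }u\in\bX(D),\ k\in S_\gamma.
\end{equation}

We will use the following theorem of Weck, Weber, and Picard \cite{Weck74,Weber80,Picard84}; see also \cite{BPS16}.

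\begin{theorem}\label{thm-compact}
Let $\Omega\subset\mR^3$ be a bounded open Lipschitz set, and let $(v_n)$ be bounded in $H(\curl,\Omega)$ with $\dive v_n=0$. If $v_n\times\nu=0$ on $\partial\Omega$ for all $n$, or if $v_n\cdot\nu=0$ on $\partial\Omega$ for all $n$, then $(v_n)$ is relatively compact in $[L^2(\Omega)]^3$.
\end{theorem}

\section{Analysis on a half space}\label{sect-HS}

Condition \eqref{cond} is used only through the following elementary lemma.

\begin{lemma}\label{lem-HS}
Let $\eps,\mu,\heps,\hmu$ be positive constants satisfying \eqref{cond}. For $s\ge0$ and $k\in S_\gamma$ with $|k|=1$, set
\[
\rho=\sqrt{1+s^2},\qquad\lambda=\sqrt{s^2+k^2\eps\mu},\qquad\hlam=\sqrt{s^2+k^2\heps\hmu},
\]
where the roots have positive real part. Then $|\lambda|,|\hlam|\le C\rho$, and
\[
\min\big\{\Re\lambda,\ \Re\hlam,\ |\hmu\lambda-\mu\hlam|,\ |\heps\lambda-\eps\hlam|\big\}\ge c\rho.
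\]
\end{lemma}

\begin{proof}
The upper bounds are clear. If $a,b$ are non-zero real numbers, then $|as^2+bk^2|$ is at least $\gamma|b|$ and at least $|a|s^2-|b|$. Hence
\begin{equation}\label{ab}
|as^2+bk^2|\ge c(a,b,\gamma)\,\rho^2.
\end{equation}
In particular $|\lambda|\ge c\rho$. Since $|\arg(\lambda^2)|\le|\arg(k^2)|\le\pi-\gamma$, we get $\Re\lambda\ge|\lambda|\sin(\gamma/2)\ge c\rho$, and likewise for $\hlam$. Next,
\[
(\hmu\lambda-\mu\hlam)(\hmu\lambda+\mu\hlam)=(\hmu^2-\mu^2)\,s^2+\mu\hmu\,(\eps\hmu-\heps\mu)\,k^2.
\]
By \eqref{cond}, the bound \eqref{ab} applies to the right-hand side. As $|\hmu\lambda+\mu\hlam|\le C\rho$, this gives $|\hmu\lambda-\mu\hlam|\ge c\rho$. Exchanging $(\mu,\hmu)$ with $(\eps,\heps)$ gives the last bound.
\end{proof}

The next result is the core of the paper.

\begin{proposition}\label{pro-HS}
Let $\eps,\mu,\heps,\hmu$ be positive constants satisfying \eqref{cond}. Then
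\[
|k|\,\|u\|\le C\,\|Lu-kMu\|\qquad\mbox{for all }u\in\bX(\mR^3_+),\ k\in S_\gamma.
\]
\end{proposition}

\begin{proof}
After a dilation we may assume that $|k|=1$. Write $f=Lu-kMu=(F,G,\hat F,\hat G)$, so that
\begin{equation}\label{sys-HS}
-\nabla\times H-k\eps E=F,\qquad\nabla\times E-k\mu H=G,
\end{equation}
and the same equations hold with hats. By \eqref{energy}, it suffices to show that
\begin{equation}\label{flux}
|\Re\langle Lu,u\rangle|\le C\|f\|^2.
\end{equation}

\emph{Step 1: Reduction to boundary values.} Take the Fourier transform in $(x_1,x_2)$, keeping the same letters for the transformed fields. By Plancherel's theorem it is enough to prove \eqref{flux} for almost every fixed frequency $\xi\in\mR^2$. From now on the fields are functions of $t=x_3$, and norms and scalar products are those of $L^2(0,\infty)$. Rotating the frame about the third axis, we may assume that $\xi=(s,0)$ with $s\ge0$. The curl then becomes
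\begin{equation}\label{curl}
\nabla\times v=(-v_2',\ v_1'-isv_3,\ isv_2).
\end{equation}
Thus the first two components of each of the four fields lie in $H^1(0,\infty)$. For $\hE-E$ and $\hH-H$, the extensions of these components by zero lie in $H^1(\mR)$, for the same reason. Hence
\begin{equation}\label{bdry-HS}
\hE_j(0)=E_j(0),\qquad\hH_j(0)=H_j(0)\qquad\mbox{for }j=1,2.
\end{equation}
By \eqref{curl},
\[
\Re\big((\nabla\times E)\cdot\overline H-(\nabla\times H)\cdot\overline E\big)=\Re\big(E_1\overline{H_2}-E_2\overline{H_1}\big)'.
\]
We integrate, add the same identity for $(\hE,\hH)$, and use \eqref{bdry-HS} to obtain
\begin{equation}\label{Poynting}
|\Re\langle Lu,u\rangle|\le2\,|E_2(0)|\,|H_1(0)|+2\,|H_2(0)|\,|E_1(0)|.
\end{equation}

\emph{Step 2: Estimate of the boundary values.} Three of the six equations in \eqref{sys-HS} read
\[
E_2'=-k\mu H_1-G_1,\qquad k\mu H_3=isE_2-G_3,\qquad H_1'=isH_3-k\eps E_2-F_2.
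\]
In the notation of Lemma \ref{lem-HS}, the last two give $k\mu H_1'=-\lambda^2E_2-isG_3-k\mu F_2$. Therefore $w=\lambda E_2-k\mu H_1$ solves
\[
w'-\lambda w=g,\qquad\mbox{where }g=-\lambda G_1+isG_3+k\mu F_2.
\]
We have $\|g\|\le C\rho\|f\|$ and $\Re\lambda\ge c\rho$. Integrating $(e^{-\lambda t}w)'=e^{-\lambda t}g$, we find
\[
|w(0)|=\Big|\int_0^\infty e^{-\lambda t}g(t)\,dt\Big|\le\frac{\|g\|}{\sqrt{2\Re\lambda}}\le C\rho^{1/2}\|f\|.
\]
The same bound holds for $\hat w(0)$, where $\hat w=\hlam\hE_2-k\hmu\hH_1$. By \eqref{bdry-HS},
\[
(\hmu\lambda-\mu\hlam)\,E_2(0)=\hmu\,w(0)-\mu\,\hat w(0),\qquad k\mu H_1(0)=\lambda E_2(0)-w(0).
\]
Lemma \ref{lem-HS} now yields first $|E_2(0)|\le C\rho^{-1/2}\|f\|$ and then $|H_1(0)|\le C\rho^{1/2}\|f\|$. Consequently
\[
|E_2(0)|\,|H_1(0)|\le C\|f\|^2.
\]
The substitution $(E,H,\eps,\mu,F,G)\mapsto(H,-E,\mu,\eps,G,-F)$, made in both media, preserves \eqref{cond}, \eqref{sys-HS}, and \eqref{bdry-HS}. So we also have $|H_2(0)|\,|E_1(0)|\le C\|f\|^2$. Inserting these two bounds in \eqref{Poynting} proves \eqref{flux}.
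\end{proof}

The estimate is stable under perturbations of $M$ that are small in $L^\infty$.

\begin{corollary}\label{cor-HS}
Let $\eps,\mu,\heps,\hmu$ be bounded matrix-valued functions defined in $\mR^3_+$ near the origin. Suppose that they are continuous and isotropic at $0$, and that their values there are positive and satisfy \eqref{cond}. Then there is $r>0$ such that \eqref{est} holds for all $k\in S_\gamma$ and all $u\in\bX(\mR^3_+)$ vanishing outside $B_r(0)$.
\end{corollary}

\begin{proof}
Proposition \ref{pro-HS}, applied to the constant coefficients $M(0)$, gives
\[
|k|\,\|u\|\le C\|Lu-kMu\|+C\,\|M-M(0)\|_{L^\infty(\mR^3_+\cap B_r(0))}\,|k|\,\|u\|,
\]
with $C$ independent of $r$. For small $r$ the last term is at most $|k|\,\|u\|/2$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sect-proof}

The assumptions of Theorem \ref{thm-main} are in force throughout this section. We first carry the estimate over to $\Omega$.

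\begin{proposition}\label{pro-main}
For each $0<\gamma\le1$ there are $k_0,C>0$ such that
\[
|k|\,\|u\|\le C\,\|Lu-kMu\|\qquad\mbox{for all }u\in\bX(\Omega)\mbox{ and all }k\in S_\gamma\mbox{ with }|k|\ge k_0.
\]
\end{proposition}

\begin{proof}
We claim that each $x_0\in\overline\Omega$ is the center of an open ball $B$ such that \eqref{est} holds for all $k\in S_\gamma$ and all $u\in\bX(\Omega)$ vanishing outside $B$.

If $x_0\in\Omega$, take $B\Subset\Omega$. Integration by parts gives $\Re\langle Lu,u\rangle=0$, and the claim follows from \eqref{energy}.

Let $x_0\in\partial\Omega$. After a translation and a rotation, $x_0=0$ and $\Omega$ coincides near $0$ with $\{x_3>\psi(x_1,x_2)\}$, where $\psi\in C^1_c(\mR^2)$, $\psi(0)=0$, and $\nabla\psi(0)=0$. The map
\[
\Phi(y)=\big(y_1,\ y_2,\ y_3+\psi(y_1,y_2)\big)
\]
is a $C^1$ diffeomorphism of $\mR^3$. Its Jacobian matrix $J$ satisfies $\det J=1$ and $J(0)=I$. For a field $v$ of class $H(\curl)$ on an open set, we have the usual change of variables formula
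\begin{equation}\label{pullback}
\nabla\times\big(J^T(v\circ\Phi)\big)=J^{-1}\,(\nabla\times v)\circ\Phi.
\end{equation}
This requires no second derivatives of $\Phi$. Indeed, for smooth $v$ both sides equal $\sum_j\nabla(v_j\circ\Phi)\times\nabla\Phi_j$ as distributions, and the general case follows by mollifying $v$.

Let $u\in\bX(\Omega)$ vanish outside a small ball $B$ centered at $0$. With $J$ acting on each of the four fields, define in $\mR^3_+$ near $0$
\[
\tilde u=J^T(u\circ\Phi),\qquad\widetilde M=J^{-1}(M\circ\Phi)J^{-T},
\]
and extend $\tilde u$ by zero to the rest of $\mR^3_+$. We apply \eqref{pullback} to the four fields, and also to the extensions by zero of $\hE-E$ and $\hH-H$. This shows that $\tilde u\in\bX(\mR^3_+)$ and
\[
L\tilde u-k\widetilde M\tilde u=J^{-1}\,(Lu-kMu)\circ\Phi.
\]
Moreover, $\widetilde M$ is continuous at $0$ with $\widetilde M(0)=M(0)$. Since $J$ and $J^{-1}$ are bounded, Corollary \ref{cor-HS} proves the claim when $B$ is small enough.

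Now cover $\overline\Omega$ by finitely many of these balls, and let $(\chi_j)$ be a smooth partition of unity on $\overline\Omega$ subordinate to them. If $u\in\bX(\Omega)$, then $\chi_ju\in\bX(\Omega)$. Using $\nabla\times(\chi_jv)=\chi_j\nabla\times v+\nabla\chi_j\times v$, we obtain
\[
|k|\,\|u\|\le\sum_j|k|\,\|\chi_ju\|\le C\sum_j\|(L-kM)(\chi_ju)\|\le C'\big(\|Lu-kMu\|+\|u\|\big).
\]
It remains to take $k_0=2C'$.
\end{proof}

The embedding of $\bX(\Omega)$ in $[L^2(\Omega)]^{12}$ is not compact, because $\bX(\Omega)$ contains the infinite dimensional space of static solutions
\[
\bN=\big\{u\in\bX(\Omega);\ Lu=0\big\},
\]
which is closed in $[L^2(\Omega)]^{12}$. The next lemma says that there is no other obstruction.

\begin{lemma}\label{lem-compact}
Let $(y_n)\subset\bX(\Omega)$ be such that $\|y_n\|+\|Ly_n\|$ is bounded. Then there are $g_n\in\bN$ such that $(y_n-g_n)$ is relatively compact in $[L^2(\Omega)]^{12}$.
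\end{lemma}

\begin{proof}
Write $y_n=(E_n,H_n,\hE_n,\hH_n)$. The spaces $\nabla H^1(\Omega)$ and $\nabla H^1_0(\Omega)$ are closed in $[L^2(\Omega)]^3$ by the Poincar\'e inequalities. Let $\nabla p_n$ be the orthogonal projection of $E_n$ onto the first, and $\nabla q_n$ that of $\hE_n-E_n$ onto the second. Then $\nabla q_n\in H_0(\curl,\Omega)$, and the fields
\[
a_n=E_n-\nabla p_n,\qquad b_n=\hE_n-E_n-\nabla q_n
\]
are divergence free and bounded in $H(\curl,\Omega)$, with $a_n\cdot\nu=0$ and $b_n\times\nu=0$ on $\partial\Omega$. By Theorem \ref{thm-compact}, both sequences are relatively compact in $[L^2(\Omega)]^3$. Finally,
\[
(E_n,0,\hE_n,0)=(a_n,\,0,\,a_n+b_n,\,0)+(\nabla p_n,\,0,\,\nabla p_n+\nabla q_n,\,0),
\]
and the last term belongs to $\bN$. The same decomposition applies to $(0,H_n,0,\hH_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $A=M^{-1}L$, with domain $\bX(\Omega)$ and kernel $\bN$. By Proposition \ref{pro-main} we can fix $\kappa\neq0$ such that
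\begin{equation}\label{kappa}
\|u\|\le C\|(A-\kappa)u\|\qquad\mbox{for all }u\in\bX(\Omega).
\end{equation}
Suppose that one of the two assertions of the theorem fails. Since eigenvectors with distinct eigenvalues are linearly independent, in either case there are linearly independent $u_1,u_2,\ldots\in\bX(\Omega)$ and a bounded sequence of numbers $k_n\neq0$ such that $Au_n=k_nu_n$.

Consider the closed subspaces of $[L^2(\Omega)]^{12}$
\[
V_0=\bN,\qquad V_n=\bN+\operatorname{span}\{u_1,\dots,u_n\}.
\]
They increase strictly, because $AV_n=\operatorname{span}\{u_1,\dots,u_n\}$ has dimension $n$. For $n\ge1$, choose $z_n\in V_n$ with $\|z_n\|=1$ and $z_n\perp V_{n-1}$. Write
\[
z_n=h_n+\sum_{j=1}^nc_{nj}u_j\quad\mbox{with }h_n\in\bN,\qquad\mbox{and set}\qquad
y_n=-\frac{h_n}{\kappa}+\sum_{j=1}^n\frac{c_{nj}}{k_j-\kappa}\,u_j.
\]
Here $k_j\neq\kappa$ by \eqref{kappa}. By construction,
\begin{equation}\label{yn}
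(A-\kappa)y_n=z_n\qquad\mbox{and}\qquad y_n-\frac{z_n}{k_n-\kappa}\in V_{n-1}.
\end{equation}
By \eqref{kappa}, $(y_n)$ is bounded in $L^2$, and hence so is $Ly_n=M(z_n+\kappa y_n)$. Lemma \ref{lem-compact} provides $g_n\in\bN$ such that $(y_n-g_n)$ is relatively compact. The sequence $(z_n)$ is orthonormal, so it tends weakly to zero, and therefore $\langle y_n-g_n,z_n\rangle\to0$. On the other hand, $z_n$ is orthogonal to $V_{n-1}\supset\bN$, so \eqref{yn} gives
\[
\langle y_n-g_n,z_n\rangle=\frac1{k_n-\kappa}.
\]
Thus $|k_n|\to\infty$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro}]
We may assume that $\gamma\le1$. Take $\omega_0=k_0$ from Proposition \ref{pro-main}. If $|\Im(\omega^2)|\ge\gamma|\omega|^2$ and $|\omega|\ge\omega_0$, that proposition applies to $k=i\omega$ and shows that $Lu=kMu$ has only the solution $u=0$ in $\bX(\Omega)$.
\end{proof}

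\end{document}
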